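\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

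\title[Harmonic two-spheres without integration]{Harmonic two-spheres in compact symmetric spaces, without integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This article determines how much integration is needed to write down all harmonic maps from $S^2$ to an irreducible compact symmetric space, compact simple Lie groups included. The answer is none, with ten exceptions. For each of the ten, one integration of a scalar function is both necessary and sufficient.

Burstall and Guest \cite{Bu-Gu}, building on Uhlenbeck \cite{Uh}, sorted harmonic maps of finite uniton number into finitely many types, and gave a Weierstrass formula for each type. Their Theorem 4.10 states that every harmonic map from $S^2$ to a compact group comes from finitely many rational functions by algebraic operations and integrations. The theory was extended to outer symmetric spaces in \cite{Es-Ma-Qu} and \cite{Co-Pa}. The integrations are nested, and each can produce a logarithm. So the initial functions are subject to residue conditions, and cannot be chosen freely.

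The integrations have been removed in several cases. Bryant \cite{Br} did so for $S^4$, and Burstall \cite{Bu} for horizontal curves in the twistor spaces of quaternionic symmetric spaces. Guest \cite{Gu} and Ferreira, Sim\~oes and Wood \cite{Fe-Si-Wo1} treated $U_n$. The formulae of Svensson and Wood \cite{Sv-Wo} cover the other classical groups, but with constraints on the data. The work closest to ours is \cite{Fe-Si-Wo2}, which obtains free data for $O_n$ by induction on $n$. Those formulae give all solutions locally, and they give them globally in the $S^1$-invariant case and for $n\le6$. Oliver \cite{Ol} adapted the method to symplectic groups of low dimension. It is remarked in \cite{Fe-Si-Wo2} that an extension to general compact groups does not seem easy.

We shall settle the question for all irreducible spaces. The exceptions, up to local isometry, are
\begin{equation}\tag{$*$}
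\begin{gathered}
G_2,\quad F_4,\quad E_8,\quad G_2/SO_4,\quad F_4/Sp_3Sp_1,\quad F_4/Spin_9,\\
E_8/Spin_{16},\quad E_8/E_7SU_2,\quad E_6/Sp_4,\quad E_6/F_4.
\end{gathered}
\end{equation}

\begin{main}
Let $N=G/K$ be an irreducible symmetric space of compact type, and put $d=\frac12(\dim N-\rank G+\rank K)$. Let $M$ be any Riemann surface.

\noindent(1) If $N$ is not in the list $(*)$, then all harmonic maps $M\to N$ of finite uniton number are obtained, globally on $M$, from at most $d$ freely chosen meromorphic functions by algebraic operations and differentiation.

\noindent(2) If $N$ is in the list, the same is true provided that one integration of one scalar function is allowed.

\noindent(3) This integration cannot be removed, even when $M=S^2$. In fact no finite collection of formulae, algebraic or transcendental, in any number of arbitrary functions and their derivatives, gives all harmonic maps from $S^2$ to a space in the list.
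\end{main}

The precise statements are Theorems \ref{positive} and \ref{negative}. Part (1) includes all $Sp_n$, $E_6$ and $E_7$, all classical symmetric spaces, and the global statement for $SO_n$. For groups, the dividing line is the ``type H'' condition from the factorization theorem of Burstall and Rawnsley \cite{Bu-Ra}. Among simply connected spaces of rank one, the only exception is the Cayley plane, whose harmonic surfaces are studied in \cite{Co-Pa-Sv}.

The main difficulty in (1) and (2) is caused by degenerate solutions. We deal with it by sharpening the normalization theorem of Burstall and Guest (their Theorem 4.5). We allow the type of a solution to be any real vector, and choose the shortest possible one. This idea is borrowed from Kempf's theory of instability \cite{Ke}. It forces all the equations beyond those of the twistor construction to be controllable linear systems, and such systems are known to be solvable without integration (see \cite{Fl-Le-Ma-Ro}).

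Part (3) goes back to Hilbert \cite{Hi}, who proved that $t'=(f'')^2$ has no general solution free of integrals; see also Cartan \cite{Ca}. This is the equation which arises for $G_2$. As in Hilbert's proof, and in the ruled manifold criterion of control theory \cite{Ro}, we vary the highest derivative occurring in a formula. We extract from this a sequence of commutator identities, which also rules out $F_4$ and $E_8$.

Two limitations should be mentioned. Our construction branches according to whether certain determinants vanish identically, so it is an algorithm rather than a single expression. Also, for the spaces $(*)$ we do not list all the individual types which need the integration.

In \S1 we review extended solutions, in a form which covers groups and inner and outer symmetric spaces together. The normal form is established in \S2. The Weierstrass formulae are given in \S3, and the obstruction in \S4. Appendix A contains two calculations with root systems.

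\section{Review of twisted extended solutions}

\subsection*{Symmetric spaces}

Let $G$ be a compact connected semisimple Lie group with trivial centre, and let $\g$ be its \emph{complexified} Lie algebra. We regard $G$ and $G^\C$ as groups of automorphisms of $\g$. Let $\sigma$ be an involution of the Lie algebra of $G$, with centralizer $K$ in $G$, and put
\[
N=\{g\sigma g^{-1}\mid g\in G\}\cong G/K .
\]
Every symmetric space of compact type covers a space of this form, and harmonic maps into the cover are lifts of harmonic maps into $N$. We assume that $N$ is irreducible. Thus either $G$ is simple, or $G=G_1\times G_1$, $\sigma$ exchanges the factors, and $N$ is the simple group $G_1$.

Let $\g=\fk\oplus\p$ be the decomposition into the $\pm1$-eigenspaces of $\sigma$. We write $\g^{[k]}$ for $\fk$ when $k$ is even, and for $\p$ when $k$ is odd. Let $\ft$ be $\sqrt{-1}$ times the Lie algebra of a maximal torus of $K$. The Killing form is positive definite on $\ft$.

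The following facts are standard (see \cite{He}, Chapter X). The non-zero weights of $\ft$ on $\g$ form a root system $\Delta$, possibly not reduced. Given a positive system, the weight spaces of the simple roots generate the sum of all positive weight spaces. The positive weight spaces of $\p$ have total dimension
\[
d=\tfrac12(\dim N-\rank G+\rank K).
\]
If $N$ is inner, $\Delta$ is the root system of $G$, and if $N=G_1$ it is that of $G_1$. If $N$ is outer and $G$ is of type $A_{2m-1}$, $A_{2m}$, $D_m$ or $E_6$, then $\Delta$ is $C_m$, $BC_m$, $B_{m-1}$ or $F_4$ respectively.

\begin{definition}
$N$ is of \emph{type H} if $\Delta$ is not $G_2$, $F_4$ or $E_8$.
\end{definition}

By Cartan's classification, the spaces which are not of type H are those in $(*)$.

\subsection*{Extended solutions}

We use the identification $\Omega G\cong\Lambda G^\C/\Lambda^+G^\C$ of \cite{Pr-Se}, and write $[\Theta]$ for the class of a loop $\Theta$. The \emph{degree} of an algebraic loop is the largest $|k|$ such that $\la^k$ occurs in it.

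Let $M$ be a connected Riemann surface. Fix a non-constant meromorphic function $z$ on $M$, and write a prime for $d/dz$. A holomorphic map $\Phi=[\Theta]:M\to\Omega G$ is an \emph{extended solution} if $\Theta^{-1}d\Theta$ has at most a simple pole at $\la=0$. The map $\Phi(-1):M\to G$ is then harmonic, and it determines $\Phi$ up to a constant loop. See \cite{Uh}, \cite{Do-Pe-Wu} and \cite[\S1]{Bu-Gu}.

A map $\phi:M\to N$ is harmonic if and only if $\sigma\phi:M\to G$ is harmonic. It has \emph{finite uniton number} if $\sigma\phi=\Phi(-1)$ for an extended solution $\Phi$ of bounded degree. Every harmonic map from $S^2$ has this property \cite[Theorems 1.1, 1.2]{Bu-Gu}.

Let $\cG$ be the group of algebraic loops in $G^\C$ which are fixed by the involution
\[
\hat\sigma\Theta(\la)=\sigma\,\Theta(-\la)\,\sigma ,
\]
and let $\cX=\{[\Theta]\mid\Theta\in\cG\}\subseteq\Omega G$. By uniqueness in the Iwasawa decomposition, each point of $\cX$ is $[F]$ for some $F\in\cG$ with values in $G$. So there is a map
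\[
\pi:\cX\to N,\qquad \pi(\Phi)=\sigma\Phi(-1)=F(1)\sigma F(1)^{-1}.
\]
Its computation is a finite-dimensional Gram--Schmidt process, as in \cite{Bu-Gu} and \cite{Gu}.

\begin{lemma}\label{twisted}
Up to the action of $G$, the harmonic maps $M\to N$ of finite uniton number are the maps $\pi\circ\Phi$, where $\Phi:M\to\cX$ is an extended solution of bounded degree.
\end{lemma}

\begin{proof}
Given $\phi$, we may assume that $\phi(z_0)=\sigma$ and $\Phi(z_0)=1$. The unitary map $\Phi$ satisfies $\Phi^{-1}\Phi_z=\frac12(1-\la^{-1})\phi^{-1}\phi_z$. Since $\phi^2=1$, the map $\sigma\Phi(-\la)\phi$ satisfies the same equation. The two agree at $z_0$, hence everywhere. At a point where $\phi=g\sigma g^{-1}$, this says that $\Phi g\in\cG$. The converse is clear.
\end{proof}

\subsection*{Bruhat charts}

For $\xi\in\ft$ and $j\in\mathbb R$, let $\g_j=\g_j^\xi$ be the $j$-eigenspace of $\ad\xi$. We use the notation $\p_j$, $\p_{\ge1}$, $\g_{<0}$ and so on in the obvious way. Put
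\[
\fu_\xi=\bigoplus_{k\in\mathbb Z,\ 1\le k\le j}\la^{-k}\g_j^{[k]},\qquad \cU_\xi=\exp\fu_\xi .
\]
Then $\cU_\xi$ is a finite-dimensional unipotent subgroup of $\cG$. We do not assume that $\xi$ is integral.

The next result is the twisted form of the description in \cite[\S4 and Appendix B]{Bu-Gu}.

\begin{proposition}\label{chart}
Let $Y$ be a connected complex manifold, and let $\Phi:Y\to\cX$ be holomorphic of bounded degree. Then $\Phi=[c\Psi]$ for some $\mu\in\ft$, some constant $c\in\cG$, and some meromorphic $\Psi:Y\to\cU_\mu$.
\end{proposition}

\begin{proof}
We recall the following from \cite[\S2]{Bu-Gu}, in particular Proposition 2.7. The based loops of degree at most $k$ form a projective variety, which is a finite union of Bruhat manifolds. Each of these fibres over a conjugacy class of homomorphisms $S^1\to G$, by $[\Theta]\mapsto\lim_{t\to0}[\Theta(t\la)]$. If $\gamma=\la^\mu$ belongs to this class, then $\Psi\mapsto[\gamma\Psi]$ identifies
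\[
V=\exp\bigoplus_{1\le k\le j}\la^{-k}\g_j^\mu
\]
with a Zariski open subset of the Bruhat manifold which contains the fibre over $\gamma$.

Off a proper analytic subset, $\Phi$ lies in one Bruhat manifold. Let $\gamma$ be the projection of one of these values. Then $\Phi=[\gamma\Psi]$ with $\Psi:Y\to V$ meromorphic.

The projection commutes with $\hat\sigma$, so $[\gamma]$ is fixed, which means that $\sigma\mu=\mu$. Put $\sigma_1=\sigma\gamma(-1)$. Then $\sigma_1^2=1$ and $\hat\sigma[\gamma v]=[\gamma\,\hat\sigma_1v]$ for $v\in V$. Hence $\Psi$ takes values in the fixed set $V_1$ of $\hat\sigma_1$, which is connected. The continuous map $v\mapsto\sigma\,[\gamma v](-1)$ sends $V_1$ into the square roots of the identity, and these form finitely many compact $G$-conjugacy classes. Its image meets $N$, so it lies in $N$.

Taking $v=1$ gives $\sigma_1=g\sigma g^{-1}$ with $g\in G$. After multiplying $g$ by an element of $K$, we have $\Ad(g^{-1})\mu\in\ft$. Now $c=\gamma g$ lies in $\cG$, and $g^{-1}\Psi g$ is the required map.
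\end{proof}

\begin{definition}
A \emph{solution of type $\xi$} is a meromorphic map $\Psi:M\to\cU_\xi$ such that
\begin{equation}\label{E}
\Psi^{-1}\Psi'=\la^{-1}\eta,\qquad \eta:M\to\p_{\ge1}.
\end{equation}
\end{definition}

For meromorphic $\Psi:M\to\cU_\xi$ and $c\in\cG$, the map $[c\Psi]$ extends over the poles, as it takes values in a projective variety. It is an extended solution exactly when \eqref{E} holds.

The constant $c$ is a dressing transformation. Its unitary factor moves $\pi[c\Psi]$ by an isometry, and its factor in $\Lambda^+G^\C$ acts through finitely many Taylor coefficients. So the problem is to solve \eqref{E}.

\section{A normal form}

\subsection*{The twistor part of a solution}

Fix $\xi\in\ft$. We give $\la^{-k}\g_j$ the \emph{level} $j-k$. This grades the Lie algebra of $\cG$. The part of $\fu_\xi$ of level $\nu\ge0$ is
\[
\fu(\nu)=\bigoplus_{k\ge1}\la^{-k}\g^{[k]}_{k+\nu}.
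\]
Evaluation at $\la=1$ identifies the twisted loops of level $\nu$ with the $e^{\pi i\nu}$-eigenspace of the semisimple automorphism $\tau=\sigma\exp(\pi i\ad\xi)$.

In particular, level zero is the reductive Lie algebra
\[
\h=\bigoplus_{k\in\mathbb Z}\h_k,\qquad \h_k=\la^{-k}\g_k^{[k]}\cong\g_k^{[k]} .
\]
It has Cartan subalgebra $\ft^\C$, and its roots lie in $\Delta$. Let $H$ be the corresponding connected group. We view it as a subgroup of $G^\C$, or of $\cG$ by $x\mapsto\la^{-\xi}x\la^\xi$. Let $P$ and $H_+$ be the subgroups with Lie algebras $\h_{\le0}$ and $\h_+=\h_{\ge1}=\fu(0)$. Note that $P\subseteq\Lambda^+G^\C$.

\begin{lemma}\label{factors}
If $N$ is of type H, then $\h$ has no simple factor $G_2$, $F_4$ or $E_8$. Otherwise it has at most one.
\end{lemma}

\begin{proof}
Irreducible subsystems of $A_m$ and $BC_m$ are classical. The systems $E_6$, $E_7$ have one root length and rank less than $8$. Finally, comparison of angles and ranks shows that none of $G_2,F_4,E_8$ contains another.
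\end{proof}

Each solution of type $\xi$ factors uniquely as $\Psi=\Psi_0\Psi_+$, where $\Psi_0$ takes values in $H_+$ and $\log\Psi_+$ has positive level. If $\eta_1$ is the $\p_1$-component of $\eta$, then
\[
\Psi_0^{-1}\Psi_0'=\la^{-1}\eta_1\in\h_1 .
\]
Thus $\Psi_0$ is a super-horizontal curve in the big cell of the flag manifold $H/P$, as in the twistor construction of \cite{Bu-Ra}.

\begin{definition}
$\Psi$ (or $\Psi_0$) is \emph{full} if, for every $\nu>0$, the subspaces $\Ad\Psi_0(z)\,\la^{-1}\p_{1+\nu}$ span $\fu(\nu)$ as $z$ varies over $M$.
\end{definition}

This is an open condition: it says that certain Wronskian matrices have maximal rank.

\subsection*{The shortest type}

Consider the sets $S$ of weights of $\p$ for which the polyhedron
\[
\{\xi\in\ft\mid\al(\xi)\ge1\text{ for all }\al\in S\}
\]
is non-empty. Let $\xi_S$ be its shortest vector, and let $\Xi$ be the finite set of all these $\xi_S$.

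\begin{theorem}\label{normal}
Every extended solution $\Phi:M\to\cX$ of bounded degree has the form $[c\Psi]$, where $c\in\cG$ and $\Psi$ is a \emph{full} solution of some type $\xi\in\Xi$.
\end{theorem}

\begin{proof}
Call $\xi$ \emph{admissible} if $\Phi=[c\Psi]$ for some $c\in\cG$ and some solution $\Psi$ of type $\xi$. Admissible elements exist by Proposition \ref{chart}. By changing $c$, we may always assume that $\Psi(z_0)=1$ at some point $z_0$.

Suppose that $\xi$ is admissible, and let $S$ be the set of weights of $\p^\xi_{\ge1}$. Then $\la^{-1}\eta$ takes values in $\fu_{\xi_S}$, so $\Psi$ takes values in $\cU_{\xi_S}$. Thus $\xi_S$ is admissible, and $|\xi_S|\le|\xi|$. It follows that there is a shortest admissible element $\xi$, and that it lies in $\Xi$. We assume that the corresponding $\Psi$ is not full, and construct a shorter admissible element.

\smallskip\noindent\emph{Step 1: a nilpotent element.}
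Suppose that fullness fails at level $\nu>0$. The Killing form identifies the dual of $\fu(\nu)$ with $\bigoplus_{k\ge1}\la^k\g^{[k]}_{-k-\nu}$. So this space contains some $\ell\ne0$ which annihilates every $\Ad\Psi_0(z)\la^{-1}\p_{1+\nu}$. Write
\[
\Ad\Psi_0^{-1}\ell=\sum_{k\in\mathbb Z}\la^k\ell_k,\qquad \ell_k:M\to\g^{[k]}_{-k-\nu}.
\]
Then $\ell_1=0$ and $\ell_k'=-[\eta_1,\ell_{k+1}]$. Also $\ell_k(z_0)=0$ for $k\le0$. By descending induction, $\ell_k=0$ for all $k\le1$. Setting $\la=1$, we obtain
\begin{equation}\label{neg}
\Ad\Psi_0(z)^{-1}\ell\in\g_{<0}\quad\text{for all }z .
\end{equation}

In particular $\ell$ is nilpotent, so it is the positive element of an $\mathfrak{sl}_2$-triple with semisimple element $h$. We may take $h\in\h$. Indeed, $\ell$ is an eigenvector of $\tau$, so the $\tau$-invariant component $h_0$ of $h$ satisfies $[h_0,\ell]=2\ell$ and $h_0\in[\ell,\g]$, and Morozov's lemma applies.

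\smallskip\noindent\emph{Step 2: a direction in which $|\xi|$ decreases.}
Let $Q\subseteq H$ be the parabolic subgroup given by the non-negative eigenspaces of $\ad h$. Off a discrete set, $\Psi_0(z)P$ lies in a single $Q$-orbit in $H/P$. Choose a point $z_1$ where this holds. Any two parabolic subgroups contain a common maximal torus. So there is $a\in\Psi_0(z_1)P$ such that the Lie algebra of $a^{-1}Qa$ contains $\ft$.

Replace $\ell,h,Q$ by their conjugates under $a^{-1}$. Then $a^{-1}\Psi_0$ lies in $QP$ off a discrete set. Also $\ell\in\g_{<0}$, by \eqref{neg} and because $P$ preserves $\g_{<0}$.

There is an element $q$ of the unipotent radical of $Q$ such that $\zeta=\Ad(q)h\in\ft$. Grade $\g$ by the eigenspaces $\g_i^\zeta$. The element $\tilde\ell=\Ad(q)\ell$ has degree $2$, and $\ell-\tilde\ell$ has degree greater than $2$. So $\tilde\ell$ is a homogeneous component of $\ell$. Since $\zeta$ commutes with $\xi$, it follows that $\tilde\ell\in\g^\xi_{<0}$.

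For $i>0$, the map $(\ad\tilde\ell)^i:\g^\zeta_{-i}\to\g^\zeta_i$ is bijective, and it strictly lowers eigenvalues of $\ad\xi$. Take bases of eigenvectors of $\ad\xi$, and consider a non-zero term in the determinant. This shows that the trace of $\ad\xi$ on $\g_i^\zeta$ is smaller than its trace on $\g^\zeta_{-i}$, whenever these spaces are non-zero. Therefore
\[
(\xi,\zeta)=\sum_i i\operatorname{tr}\bigl(\ad\xi|_{\g^\zeta_i}\bigr)<0 ,
\]
and $|\xi+\epsilon\zeta|<|\xi|$ for small $\epsilon>0$.

\smallskip\noindent\emph{Step 3: $\xi+\epsilon\zeta$ is admissible.}
The set $(Q\cap H_+)P/P$ is a Zariski open neighbourhood of the base point in $QP/P$, and $a^{-1}\Psi_0(z_1)\in P$. Hence $a^{-1}\Psi_0=\tilde\Psi_0\,p$, with $\tilde\Psi_0:M\to Q\cap H_+$ and $p:M\to P$ meromorphic. Now regard all of these as loops. Then
\[
a^{-1}\Psi=\tilde\Psi_0\,(p\Psi_+p^{-1})\,p ,
\]
and the logarithm of $p\Psi_+p^{-1}$ has positive level.

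The twisted loops of positive level are the direct sum of two graded subalgebras, given by the negative and by the non-negative powers of $\la$. Solving one level at a time with the Campbell--Hausdorff formula, we obtain $p\Psi_+p^{-1}=\tilde\Psi_+b$. Here $\log\tilde\Psi_+\in\bigoplus_{\nu>0}\fu(\nu)$, and $b$ contains no negative powers of $\la$. Only finitely many levels occur in $\fu_\xi$, so $\tilde\Psi_+$ is meromorphic. The loop $b$ is then algebraic, and lies in $\Lambda^+G^\C$. Thus
\[
\Phi=[ca\,\tilde\Psi_0\tilde\Psi_+].
\]

For small $\epsilon>0$, the algebra $\fu_{\xi+\epsilon\zeta}$ contains every $\fu(\nu)$ with $\nu>0$. It also contains the Lie algebra of $Q\cap H_+$, on which $\ad\zeta\ge0$. So $\xi+\epsilon\zeta$ is admissible, a contradiction.
\end{proof}

\section{Weierstrass formulae}

\subsection*{Procedures}

We first fix the meaning of parts (1) and (2) of the Main Theorem.

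\begin{definition}
A \emph{Weierstrass procedure with $q$ integrations} is a finite collection of algorithms of the following kind.
\begin{itemize}
\item The input consists of at most $d$ meromorphic functions on $M$, and finitely many complex numbers.
\item There is a bounded number of steps. Each is an arithmetic operation on the functions obtained so far (including $z$), a differentiation, a test of whether a function vanishes identically, or the formation of a primitive. The last is used at most $q$ times.
\item Either there is no output, or the output is the list of coefficients of a meromorphic map $\Psi:M\to\cG$ such that $[\Psi]$ is an extended solution.
\end{itemize}
The procedure is \emph{complete} on $M$ if every harmonic map $M\to N$ of finite uniton number is, up to the action of $G$, of the form $\pi[c\Psi]$ for an output $\Psi$ and a constant $c\in\cG$.
\end{definition}

Some limit on the number of functions is essential here. Without it, one could input all the entries of $\Psi$ and simply test \eqref{E}.

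\subsection*{Linear equations}

Let $\cM$ be the field of meromorphic functions on $M$. Let $V$ be a finite-dimensional complex vector space, and write $V_\cM=V\otimes\cM$. For an $\cM$-subspace $E\subseteq V_\cM$, let $\langle E\rangle\subseteq V$ be the span of the values of the elements of $E$. The following lemma is a version of a standard fact about controllable linear systems.

\begin{lemma}\label{linear}
Let $s=\dim_\cM E$ and $\beta\in\langle E\rangle_\cM$. The solutions $y\in V_\cM$ of
\[
y'+\beta\in E
\]
are in bijection with $\cM^s\times V/\langle E\rangle$. Both directions of the bijection are computed in a bounded number of steps, without integration.
\end{lemma}

\begin{proof}
Consider pairs of subspaces $E_0\subseteq E_1\subseteq\langle E\rangle_\cM$ with $E_0'\subseteq E_1$ and $E\subseteq E_1$. Put
\[
S(E_0,E_1)=\{y\in V_\cM/E_0\mid y'+\beta\in E_1\}.
\]
We start with the pair $(0,E)$.

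Suppose that a basis vector $v$ of $E_1$ has $v'\notin E_1$. Then $v\notin E_0$, and $(E_0+\cM v,E_1+\cM v')$ is another such pair. The projection
\[
S(E_0,E_1)\to S(E_0+\cM v,E_1+\cM v')
\]
is bijective. Indeed, if $y'+\beta\equiv gv'\pmod{E_1}$, then $y-fv$ lies in $S(E_0,E_1)$ if and only if $f=g$.

This step does not change $\dim E_1/E_0=s$. After at most $\dim V$ steps, $E_1$ is closed under differentiation. Its reduced echelon basis is then constant, so $E_1=\langle E\rangle_\cM$. The equation now says only that $y$ is constant modulo $E_1$. Thus $S(E_0,E_1)\cong E_1/E_0\times V/\langle E\rangle$.
\end{proof}

\subsection*{Super-horizontal curves}

The induction in the next proof is a Lie-theoretic version of the passage from $O_{n-2}$ to $O_n$ in \cite{Fe-Si-Wo2}.

\begin{proposition}\label{horizontal}
Let $\h=\bigoplus_{k\in\mathbb Z}\h_k$ be a reductive Lie algebra, graded by an element $\xi$ of a Cartan subalgebra. All meromorphic maps $\Psi_0:M\to H_+$ with $\Psi_0^{-1}\Psi_0'\in\h_1$ are obtained from $\dim\h_1$ arbitrary meromorphic functions and finitely many constants. At most one integration is needed for each simple factor $G_2$, $F_4$ or $E_8$, and none for the other factors.
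\end{proposition}

\begin{proof}
We use induction on the rank, and may assume that $\h$ is simple and $\xi\ne0$. Choose simple roots for which $\xi$ is dominant, and let $\theta$ be the highest root.

If $\h$ is not $G_2$, $F_4$ or $E_8$, choose a simple root $\al$ with coefficient $1$ in $\theta$. Otherwise, choose the simple root $\al$ which is not orthogonal to $\theta$. In the second case $\al$ has coefficient $2$ in $\theta$, and coefficient at most $1$ in every other root. Let $\fl$ be the Levi subalgebra obtained by deleting $\al$. Its diagram is a proper subdiagram, so $\fl$ has no factor $G_2$, $F_4$ or $E_8$. Let $\fa$ be the sum of the root spaces in which $\al$ has coefficient $1$.

In the first case $\fa$ is abelian, and $\h_+=\fl_+\ltimes\fa_+$, where the subscript $+$ denotes positive degree. Write $\Psi_0=\exp(y)\Psi_L$, with $y$ in $\fa_+$ and $\Psi_L$ in $\exp\fl_+$. The equation becomes
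\begin{equation}\label{two}
\Psi_L^{-1}\Psi_L'\in\fl_1,\qquad y'\in\Ad\Psi_L\,(\fa_1)_\cM .
\end{equation}
The first condition is solved by induction. The second is solved by Lemma \ref{linear} with $\beta=0$, using $\dim\fa_1$ further functions.

In the second case $\h_+=\fl_+\ltimes(\fa_+\oplus\h_\theta)$, where $\h_\theta$ is the highest root space. It is central in $\h_+$. Its degree is at least $2$, because all the coefficients of $\theta$ are at least $2$. Write $\Psi_0=\exp(y+t)\Psi_L$, with $t$ in $\h_\theta$. The equation becomes \eqref{two}, together with the one scalar equation
\begin{equation}\label{quad}
t'=\tfrac12[y,y'].\qedhere
\end{equation}
\end{proof}

\subsection*{General solutions}

\begin{theorem}\label{positive}
There is a Weierstrass procedure for $N$ which is complete on every Riemann surface. It uses no integration if $N$ is of type H, and one integration otherwise.

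More precisely, for each $\xi\in\Xi$ the full solutions of type $\xi$ correspond bijectively to choices of $\dim\p_{\ge1}\le d$ meromorphic functions and finitely many constants. The data are subject only to the open condition that $\Psi_0$ be full and, when \eqref{quad} occurs, to the condition that its solution be meromorphic.
\end{theorem}

\begin{proof}
By Lemma \ref{twisted} and Theorem \ref{normal}, it suffices to prove the second statement. We construct $\Psi_0$ from $\dim\h_1=\dim\p_1$ functions by Proposition \ref{horizontal}. By Lemma \ref{factors}, this takes at most one integration, and none in type H.

Let $0<\nu_1<\dots<\nu_s$ be the positive levels which occur in $\fu_\xi$. A meromorphic map to $\cU_\xi$ whose level zero part is $\Psi_0$ can be written uniquely as $\Psi=\Psi_s$, where
\[
\Psi_i=\exp(y_i)\Psi_{i-1},\qquad y_i\in\fu(\nu_i)_\cM .
\]
Modulo levels greater than $\nu_i$,
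\[
\Psi^{-1}\Psi'\equiv\Psi_{i-1}^{-1}\Psi_{i-1}'+\Ad\Psi_0^{-1}\,y_i' .
\]
So the part of \eqref{E} of level $\nu_i$ is
\[
y_i'+\beta_i\in E_i,\qquad E_i=\Ad\Psi_0\,(\la^{-1}\p_{1+\nu_i})_\cM ,
\]
where $\beta_i\in\fu(\nu_i)_\cM$ is determined by $\Psi_{i-1}$. Fullness says exactly that $\langle E_i\rangle=\fu(\nu_i)$. Lemma \ref{linear} therefore applies, whatever $\beta_i$ may be. It gives $y_i$ in terms of $\dim\p_{1+\nu_i}$ arbitrary functions.

The total number of functions is $\dim\p_{\ge1}$. This is at most $d$, since all weights of $\p_{\ge1}$ are positive for a chamber whose closure contains $\xi$.
\end{proof}

For $M=S^2$, all the residue conditions in the Burstall--Guest formula have thus been replaced by the vanishing of the residues of at most one rational $1$-form. For a reducible space, we apply the theorem to each factor.

\subsection*{Examples: $Sp_n$ and $G_2$}

Take the grading by height. For $\h=\mathfrak{sp}_n$ we have $\fl=\mathfrak{gl}_n$, and $\fa$ is the space of symmetric matrices, of dimension $s=n(n+1)/2$. In the generic case $\Psi_L$ is the osculating flag of a curve $v$ in $\C P^{n-1}$ which lies on no quadric. The equation for $y$ is $y'\in\cM\,vv^t$. Let $R\ne0$ be a linear form on $\fa$, with coefficients in $\cM$, such that $R^{(j)}(vv^t)=0$ for $j\le s-2$. Then $y$ is found from an arbitrary function $f$ by solving the linear equations
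\[
R^{(j)}(y)=f^{(j)},\qquad 0\le j\le s-1 .
\]

For $\h=G_2$ we have $\Psi_L=\exp(xe_1)$, with $e_1$ the short simple root vector, and $\fa$ is the space of binary cubics. Using $x$ as the independent variable, we get $\Ad\Psi_L^{-1}y=(f''',-f'',f',-f)$ in a suitable basis. Up to a constant factor, \eqref{quad} becomes $t'=ff''''$. Integration by parts turns this into Hilbert's equation $t'=(f'')^2$.

\section{The ten remaining spaces}

\subsection*{Formulae in arbitrary functions}

From now on $N$ is not of type H. Let $J^k$ be the space of $k$-jets of holomorphic maps $w:\C\to\C^m$, with coordinates $z$ and $w_\mu^{(j)}$. The numbers $k$ and $m$ are arbitrary.

\begin{definition}
A \emph{formula} is a holomorphic map $F$ of bounded degree from an open subset of $\C^p\times J^k$ to $\cX$, such that $z\mapsto F(\kappa,j^kw(z))$ is an extended solution for all $\kappa$ and all local holomorphic $w$ for which it is defined. It \emph{yields} an extended solution $\Phi$ if, on some open set,
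\[
\Phi=c\cdot F(\kappa,j^kw)
\]
for some $\kappa$, some $w$, and some constant algebraic loop $c$ in $G^\C$.
\end{definition}

Because of the constant $c$, this depends only on the harmonic map $\pi\circ\Phi$, up to the action of $G$.

Let $\cB\subseteq J^k$ be a polydisc. Let $\cF$ be the field of rational functions of the higher jet coordinates, with coefficients meromorphic on $\cB$. It carries the total derivative
\[
D=\frac{\partial}{\partial z}+\sum_{\mu,j} w_\mu^{(j+1)}\frac{\partial}{\partial w_\mu^{(j)}} .
\]
By considering the highest derivative on which a function depends, we see that $D$ annihilates only the constants. So the Wronskian criterion for linear independence holds in $\cF$. It also follows that if $\Psi$ is an $\cF$-valued point of a unipotent group, and $\Psi^{-1}D\Psi$ lies in a subalgebra, then $\Psi$ lies in a fixed left coset of the corresponding subgroup.

\subsection*{Hilbert's theorem for $G_2$, $F_4$ and $E_8$}

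Let $\h$ be one of these three algebras, with simple roots $\al_1,\dots,\al_l$ and simple root vectors $e_1,\dots,e_l$. Let $\fn=\fn_1\oplus\dots\oplus\fn_m$ be the sum of the positive root spaces, graded by height. Put $e=\sum e_i$. The highest root $\theta=\sum n_i\al_i$ has all $n_i\ge2$.

\begin{lemma}\label{rigid}
If $a\in\fn_1$ satisfies $[a,(\ad e)^ja]=0$ for all $j\ge0$, then $a\in\C e$.
\end{lemma}

\begin{proof}
Define numbers $c_i$ by
\begin{equation}\label{ci}
(\ad e)^{m-1}\sum x_ie_i=\Bigl(\sum c_ix_i\Bigr)e_\theta .
\end{equation}
Let $a=\sum a_ie_i\ne0$. The hypothesis implies, by induction on $j$, that $(\ad(e+sa))^ja=(\ad e)^ja$ for all $s\in\C$. For generic $s$, we have $e+sa=\Ad(g)e$, where $g$ is the element of the maximal torus with $\al_i(g)=1+sa_i$. Taking $j=m-1$, we get
\[
\prod_i(1+sa_i)^{n_i}\ \sum_i\frac{c_ia_i}{1+sa_i}=\sum_ic_ia_i .
\]

The sum on the left has only simple poles in $s$. The product has a zero of order at least $2$. So the constant on the right is zero, and the sum on the left vanishes identically. Hence, for each non-zero value $v$ taken by the $a_i$, we have $\sum_{a_i=v}c_i=0$. By Lemma \ref{subsets}, this forces $a_i=v$ for all $i$.
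\end{proof}

\begin{proposition}\label{hilbert}
Let $\Psi$ be an $\cF$-valued point of $\exp\fn$ such that $u=\Psi^{-1}D\Psi=\sum u_ie_i$, with every $u_i\ne0$. Then $\Psi$, as a map on jet space, has rank one.
\end{proposition}

\begin{proof}
Fix $\mu$. Put $X_k=\partial/\partial w_\mu^{(k)}$ for $k\ge0$, and $X_k=0$ for $k<0$. For all integers $k,k'$ we have $[X_k,D]=X_{k-1}$ and $[X_k,X_{k'}]=0$. With $a_k=\Psi^{-1}X_k\Psi$, the Maurer--Cartan equation gives
\begin{align}
a_{k-1}&=X_ku-Da_k-[u,a_k],\label{mc1}\\
[a_k,a_{k'}]&=X_{k'}a_k-X_ka_{k'} .\label{mc2}
\end{align}

We claim that $a_k\in\cF u$ for all $k$. If not, there is a largest $n$ with $a_n\notin\cF u$, since $a_k=0$ for large $k$. Then $a_{n+1}\in\cF u$, so \eqref{mc1} shows that $a_n$ lies in $\fn_1$. Applying \eqref{mc1} repeatedly, we see that $a_{n-j}$ has height at most $j+1$, and that its component of height $j+1$ is $(-\ad u)^ja_n$.

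Now take $(k,k')=(n,n-j)$ in \eqref{mc2}. The right hand side has height at most $j+1$. The component of height $j+2$ therefore gives
\[
[a_n,(\ad u)^ja_n]=0\quad\text{for all }j\ge0 .
\]
At a generic point, $u$ is conjugate to $e$ under the maximal torus. So Lemma \ref{rigid} gives $a_n\in\cF u$, a contradiction.

Thus all derivatives of $\Psi$ with respect to the $w_\mu^{(k)}$ are multiples of $D\Psi$. The same is then true of $\partial\Psi/\partial z$.
\end{proof}

\subsection*{Solutions of greatest height}

Choose a Weyl chamber for $\Delta$, with simple roots $\al_1,\dots,\al_l$ and dual basis $\xi_1,\dots,\xi_l$. Its \emph{canonical element} $\xi$ is the sum of those $\xi_i$ for which $\al_i$ is a weight of $\p$. Let $Z=Z(\xi)$ be the set of the remaining indices.

The weight spaces of the $\al_i$ with $i\in Z$ lie in $\fk$, and so does the subalgebra which they generate. Hence $\p_{\ge1}$ is the sum of \emph{all} positive weight spaces of $\p$, and has dimension $d$. Every $\al_i$ is a root of $\h$, so $\h$ is simple with root system $\Delta$, and $\h_1$ generates $\h_+$.

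Let $r(\xi)=\theta(\xi)$ be the largest eigenvalue of $\ad\xi$. Let $r=r(N)$ be its maximum over all chambers. Lemma \ref{tails} lists the sets $Z$ for which $r(\xi)=r$. The list shows that such a $\xi$ has two properties.
\begin{itemize}
\item[(a)] Each component of $Z$ is a chain of type $A_s$ at an end of the Dynkin diagram. We have $\h_1=\bigoplus_{i\notin Z}V_i$, where $V_i$ has lowest weight $\al_i$. If the node $i$ adjoins a component of $Z$, then it adjoins only one, and $V_i$ is the $(s+1)$-dimensional standard module of that component. Otherwise $V_i$ is a line. In particular $\dim\h_1=l\ge2$.
\item[(b)] Every weight of $\g_r$ involves every simple root.
\end{itemize}

For a holomorphic map $\Phi=[\Theta]:Y\to\cX$ of bounded degree, let $\delta(\Phi)$ be the largest order of the pole at $\la=0$ of $\Theta(x)^{-1}\Theta(x')$, for $x,x'\in Y$. This does not depend on the choice of $\Theta$, and is unchanged by constant loops. The largest order is attained on an open set of pairs.

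An element of $\cU_\xi$ can map $\g_i$ to $\la^{-k}\g_j$ only if $k\le j-i$. When $k=j-i$, this component depends only on the level zero part of the element. So for $\Psi:Y\to\cU_\xi$ we have
\begin{equation}\label{delta}
\delta[\Psi]\le2r(\xi).
\end{equation}
Equality holds if and only if some $\Psi_0(x)^{-1}\Psi_0(x')$ has a non-zero component mapping $\g_{-r(\xi)}$ to $\g_{r(\xi)}$.

\begin{proposition}\label{rankone}
Let $F:\cB\to\cX$ be a formula with $p=0$ and $\delta(F)\ge2r$. Then $F=[c\Psi]$, where $\Psi:\cB\to\cU_\xi$ is meromorphic, $\xi$ is canonical with $r(\xi)=r$, and $\Psi_0$ has rank one.
\end{proposition}

\begin{proof}
By Proposition \ref{chart}, $F=[c\Psi]$ with $\Psi:\cB\to\cU_\mu$. Since $F$ is a formula, $\Psi^{-1}D\Psi=\la^{-1}\eta$ with $\eta$ in $\p^\mu_{\ge1}$. Let $\xi$ be the canonical element of a chamber whose closure contains $\mu$. Then $\p^\mu_{\ge1}\subseteq\p^\xi_{\ge1}$. So, after changing $c$, we may assume that $\Psi$ takes values in $\cU_\xi$. By \eqref{delta}, $r(\xi)=r$, and some $\Psi_0(x)^{-1}\Psi_0(x')$ has a non-zero component $\g_{-r}\to\g_r$.

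Write $\eta_1=\sum v_i$ as in (a). We claim that no $v_i$ lies in a constant hyperplane of $V_i$. Suppose that one does. After conjugating by a constant element of the Levi subgroup, we may assume that $v_i$ has no component in the highest weight space of $V_i$. This highest weight is the only weight of $\h_1$ which involves a certain simple root $\al_j$: namely $j=i$ if $V_i$ is a line, and the free end of the chain otherwise. Then $\eta_1$ commutes with $\xi_j$, and so does $\Psi_0(x)^{-1}\Psi_0(x')$. By (b), $\ad\xi_j$ is positive on $\g_r$ and negative on $\g_{-r}$. So the component $\g_{-r}\to\g_r$ vanishes, a contradiction.

Hence $v_i,Dv_i,D^2v_i,\dots$ span $V_i$ over $\cF$. Let $B^-\subseteq H$ be the negative Borel subgroup. For each component of $Z$, choose an element of $SL_{s+1}(\cF)$ which carries the $B^-$-stable flag in $V_i$ to the osculating flag of $v_i$. Let $g$ be the product of these elements.

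Then $\Ad(g^{-1})\eta_1$ is a combination of the $e_i$, $i\notin Z$, with non-zero coefficients. By the Frenet equations, $g^{-1}Dg$ is, modulo $\mathfrak b^-$, a combination of the $e_i$, $i\in Z$, with non-zero coefficients. So $\tilde\Psi=\Psi_0g$ satisfies
\[
\tilde\Psi^{-1}D\tilde\Psi\in\mathfrak b^-+\sum_{i=1}^l\cF^*e_i .
\]
This condition is preserved by right multiplication by $B^-(\cF)$. After a constant left translation, we may write $\tilde\Psi=\Psi_1b$, with $\Psi_1$ in $\exp\fn$ and $b$ in $B^-$. Proposition \ref{hilbert} applies to $\Psi_1$. Thus $\tilde\Psi B^-$ has rank one, and hence so does its projection $\Psi_0P$ to $H/P$.
\end{proof}

\subsection*{The integration is necessary}

\begin{theorem}\label{negative}
Let $N$ be one of the spaces $(*)$.

\noindent(1) No finite collection of formulae yields all harmonic maps $S^2\to N$.

\noindent(2) No Weierstrass procedure without integration is complete on $S^2$.
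\end{theorem}

\begin{proof}
We count $n$-jets of extended solutions, regarded as curves in a projective space. The symbol $O(1)$ denotes a bound independent of $n$.

Fix a canonical $\xi$ with $r(\xi)=r$. Let $\mathcal P_n\cong\C^{dn}$ be the space of polynomials $\eta:\C\to\p_{\ge1}$ of degree less than $n$. For $\eta\in\mathcal P_n$, the solution $\Psi_\eta$ of \eqref{E} with $\Psi_\eta(0)=1$ is polynomial in $z$. So $\Phi_\eta=[\Psi_\eta]$ is an extended solution on $S^2$, of degree at most $2r$.

We first show that, for large $n$, a generic $\eta\in\mathcal P_n$ has $\delta(\Phi_\eta)=2r$. Since $\h$ is simple, it is generated by $\h_{-r}$ under the action of $\h_+$. So some $x\in H_+$ has a non-zero component $\h_{-r}\to\h_r$. Since $\h_1$ generates $\h_+$, this $x$ is the value at $1$ of the solution of \eqref{E} for a step function $\eta:[0,1]\to\p_1$. Approximating this function in $L^1$ by a polynomial gives one $\eta$ with $\delta(\Phi_\eta)=2r$. The condition is Zariski open, so it holds generically.

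\smallskip
(1) Let $F$ be a formula. Cover its domain by countably many products $\mathcal C\times\cB$ of polydiscs, with $\mathcal C\subseteq\C^p$. If $F$ yields a generic $\Phi_\eta$ on one of these, then the constant $\kappa$ lies in the open set
\[
\mathcal C'=\{\kappa\in\mathcal C\mid\delta(F(\kappa,\cdot))\ge2r\}.
\]
For $\kappa\in\mathcal C'$, consider the holomorphic map $F^{(n)}$ which sends $\kappa$ and an $(n+k)$-jet of $w$ to the $n$-jet of $F(\kappa,j^kw)$.

Fix $\kappa$, and apply Proposition \ref{rankone}. Near a generic point of $\cB$, the map $\Psi_0$ takes values in a fixed smooth curve. The $n$-jet of an output at $z_0$ is then determined by $z_0$, the value $\Psi(z_0)$, the first $n$ derivatives of a coordinate on this curve, and the $(n-1)$-jets of the $d-l$ components of $\la\Psi^{-1}D\Psi$ in $\p_{>1}$. So the generic rank of $F^{(n)}(\kappa,\cdot)$, which is its maximal rank, is at most $(d-l+1)n+O(1)$, uniformly in $\kappa$.

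As $l\ge2$, the rank of $F^{(n)}$ is everywhere at most $(d-1)n+O(1)$. Its image is therefore contained in a countable union of complex manifolds of at most this dimension.

The constant loop contributes only $O(1)$ further parameters. Indeed, if $\Phi_\eta=c\cdot\Phi$ near $z_0$, then
\[
c=\Phi_\eta(z_0)\,b\,\Phi(z_0)^{-1},\qquad b\in\Lambda^+G^\C .
\]
The outer factors have bounded degree. So does $\Phi(z_0)^{-1}\Phi$, and hence $b$ acts on it through a bounded number of Taylor coefficients.

Finally, $\eta$ is recovered holomorphically from the $n$-jet of $\Phi_\eta$ at any point $z_0\in\C$. So the generic $\eta$ for which $\Phi_\eta$ is yielded by one of finitely many formulae lie in a set of real dimension at most $2(d-1)n+O(1)$. For large $n$, this set has measure zero in $\mathcal P_n$.

\smallskip
(2) A procedure without integration has finitely many branches. Each branch is taken when the inputs $\kappa,w$ satisfy certain polynomial differential equations and inequations, of order at most $k$ say. On each branch the output is a rational function of $\kappa$ and $j^kw$.

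The $\kappa$ for which the equations of a branch hold identically in $w$ form an algebraic set, which is a finite union of manifolds. Over these the branch is given by formulae, and the count in (1) applies.

For any other $\kappa$, the input $w$ satisfies a non-trivial equation $R=0$. Among the non-zero iterated partial derivatives of $R$ with respect to the $w_\mu^{(j)}$ which vanish along $w$, choose one of least degree. Its derivative with respect to one of its highest order variables $w_\mu^{(j)}$ does not vanish along $w$. At a generic point, it therefore determines all higher derivatives of $w_\mu$ in terms of the other jet coordinates. There are at most $d$ functions, so the $(n+k)$-jet of $w$ lies in one of finitely many varieties of dimension at most $(d-1)n+O(1)$, even when $\kappa$ varies. The count now finishes as in (1).
\end{proof}

Theorems \ref{positive} and \ref{negative} together prove the Main Theorem.

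\appendix
\section{Two calculations with root systems}

We use the numbering and the tables of Bourbaki \cite{Bo}.

\begin{lemma}\label{subsets}
For $G_2$, $F_4$ and $E_8$, no proper non-empty subfamily of the numbers $c_i$ in \eqref{ci} has sum zero.
\end{lemma}

\begin{proof}
Since $[e,e]=0$, we have $\sum c_i=0$. Write $2\rho^\vee=\sum r_i\al_i^\vee$, and complete $e$ to the principal $\mathfrak{sl}_2$-triple $(e,2\rho^\vee,f)$ of \cite{Ko}. On the Cartan subalgebra,
\[
(\ad f)(\ad e)\,t=\sum r_i\,\al_i(t)\,\al_i^\vee,\qquad (\ad e)^m t=-\chi(t)\,e_\theta ,
\]
where $\chi=\sum c_i\al_i$.

The form $\chi$ is non-zero, and it factors through the projection onto the $\mathfrak{sl}_2$-summand of dimension $2m+1$. On the zero weight space of that summand, $(\ad f)(\ad e)$ acts by $m(m+1)$. Hence
\[
r_i\,\chi(\al_i^\vee)=m(m+1)\,c_i\qquad(1\le i\le l).
\]
Starting from the last node, these equations determine the $c_i$ recursively, up to a common factor.

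For $G_2$, $c=(1,-1)$. For $F_4$, $m=11$ and $(r_i)=(22,42,30,16)$, which gives
\[
c=(7,\,-28,\,25,\,-4).
\]
In both cases the assertion is clear.

For $E_8$, $m=29$ and $(r_i)=(92,136,182,270,220,168,114,58)$, which gives
\[
c=(7774,\,-34884,\,-57967,\,153387,\,-94622,\,31556,\,-5681,\,437).
\]
By passing to the complement, we may assume that a subfamily with sum zero omits $c_4$. Its positive terms are then among $437$, $7774$, $31556$, whose total is $39767$. So its negative terms must add up to $-5681$ or $-34884$. Neither $5681$ nor $34884$ is a sum of some of those three numbers.
\end{proof}

\begin{lemma}\label{tails}
Let $N$ be one of the spaces $(*)$, and let $\xi$ be canonical with $r(\xi)=r(N)$.

\noindent(1) For $F_4/Spin_9$ and $E_6/F_4$, we have $Z=\{1,2\}$ and $r=6$.

\noindent(2) For $E_8/E_7SU_2$, $Z$ is $\{1,2\}$, $\{2,8\}$ or $\{7,8\}$, and $r=24$.

\noindent(3) For the other seven spaces, $Z$ is empty.
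\end{lemma}

\begin{proof}
We have $r(\xi)=\sum_{i\notin Z}n_i$. If $N$ is inner, then $\sigma=\exp(\pi i\ad\xi)$. In that case, a set $Z$ occurs for some chamber exactly when the involution which it defines is conjugate to $\sigma$.

(1) Here $\Delta=F_4$, and the weights of $\p$ are short, so $Z\supseteq\{1,2\}$. For $E_6/F_4$ every short root is a weight of $\p$, so equality holds. For $F_4/Spin_9$ equality occurs, because the involution defined by $\xi_3+\xi_4$ fixes all long root spaces, and so has fixed algebra $\mathfrak{so}_9$.

(2) Normalize the roots to have squared length $2$. An element $\xi$ of the $E_8$ lattice defines an involution with fixed algebra $E_7\oplus A_1$ if and only if it is congruent to a root modulo twice the lattice. This happens if and only if $|\xi|^2\equiv2\pmod4$. Since $(n_i)=(2,3,4,6,5,4,3,2)$, the sets $Z$ with $r(\xi)\ge24$ are the following.
\[
\begin{array}{c|cccccccc}
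Z&\emptyset&\{1\}&\{2\}&\{3\}&\{5\}&\{6\}&\{7\}&\{8\}\\ \hline
|\xi|^2&620&532&492&452&420&464&512&564
\end{array}
\]
\[
\begin{array}{c|ccccc}
Z&\{1,8\}&\{1,7\}&\{1,2\}&\{2,8\}&\{7,8\}\\ \hline
|\xi|^2&480&432&414&442&462
\end{array}
\]
Only the last three satisfy the congruence, and they have $r(\xi)=24$.

(3) For a group, every root is a weight of $\p$. The other four spaces correspond to split real forms. A split form is quasi-split, so there is a chamber in which every simple root is a weight of $\p$.
\end{proof}

Property (a) of \S4 can be read off from the Dynkin diagrams. For (b), the weights of $\g_r$ are among $\theta$, $\theta-\al_1$, $\theta-\al_1-\al_2$ in case (1), and among $\theta$, $\theta-\al_8$, $\theta-\al_8-\al_7$ in case (2). In case (3) the only weight is $\theta$. Since all $n_i\ge2$, each of these involves every simple root.

\end{document}
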